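# Verma modules and exterior powers for quantum symmetric pairs from a single commutation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of L. Wang on the quasi-split coideal subalgebras $U'\subset U_q(\mathfrak{gl}_n)$ of type AIII. In Part 1 we write the root vectors of $U'$ in closed form, as the entries of one matrix. A single commutation relation for this matrix yields the PBW theorem, the commutativity of the Cartan subalgebra and the theory of Verma modules. In Part 2 the same closed form reduces the decomposition of the quantum exterior powers, including all weights, to a calculation in a four-dimensional space.

## 1. Introduction

Let $\mathbb K$ be the antidiagonal $n\times n$ permutation matrix. Its $\pm1$-eigenspaces $W^\pm$ have dimensions $n^+=\lceil n/2\rceil$ and $n^-=\lfloor n/2\rfloor$, and its centraliser is $\mathfrak{gl}(W^+)\oplus\mathfrak{gl}(W^-)$. The enveloping algebra of this centraliser is deformed by a coideal subalgebra $U'\subset U_q(\mathfrak{gl}_n)$. This is the quasi-split case of type AIII in Letzter's theory [Le1].

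The obstacle to a highest weight theory for $U'$ is that its torus $H$ supplies only about half of a Cartan subalgebra. Letzter [Le2] constructed further commuting elements. Watanabe [Wa1, Wa2] obtained weak triangular decompositions, and Stroppel and Wang [SW] studied $n=4$ in detail. Wang [W] then constructed a commutative Cartan subalgebra $U'_\circ$ and Verma modules $\mathbb M(\lambda)$ for every $n$. More recently, Hoshino and Watanabe [HW] classified the simple integrable modules for all of type AIII. Their highest weights are defined by elements that need not commute in $U'$.

In Part 1 we reprove the main theorem of [W]. The notation is recalled in Sections 2–4.

**Theorem 1** (Verma modules, [W, Theorem 1]). *The algebra $U'_\circ$ is commutative, and the following hold for all its characters $\lambda,\mu$:*

- (a) *The map $y\mapsto y\otimes1$ is a linear isomorphism $U'_<\to\mathbb M(\lambda)$.*
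- (b) *It sends the PBW basis to a basis of $H$-weight vectors.*
- (c) *A highest weight vector of weight $\lambda$ in any module is the image of $1\otimes 1$ under exactly one homomorphism from $\mathbb M(\lambda)$.*
- (d) *$\mathbb M(\lambda)\cong\mathbb M(\mu)$ exactly when $\lambda=\mu$.*
- (e) *$\mathbb M(\lambda)$ has exactly one irreducible quotient $\mathbb L(\lambda)$.*
- (f) *$\mathbb L(\lambda)\cong\mathbb L(\mu)$ exactly when $\lambda=\mu$.*
- (g) *Each finite dimensional irreducible weight module is isomorphic to some $\mathbb L(\lambda)$.*

Classically, $\bigwedge^k\mathbb C^n$ is the direct sum of the irreducible modules $\bigwedge^{k-i}W^+\otimes\bigwedge^iW^-$, and these are the eigenspaces of $\mathbb K\in\mathfrak{gl}_n$. In Part 2 we reprove Wang's quantum version, in which the *dot* $T$ takes the place of $\mathbb K$.

**Theorem 2** (Spectrum of the dot, [W, Theorem 2]). *The following hold:*

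- (a) *The vectors $\Omega_\beta$, for box diagrams $\beta$ with $k$ symbols, form a basis of $\bigwedge^k\mathbb V$, and $T\Omega_\beta=[m_\beta]\Omega_\beta$.*
- (b) *The eigenvalues of $T$ on $\bigwedge^k\mathbb V$ are $[k-2i]$ for $\max(0,k-n^+)\le i\le\min(k,n^-)$, with multiplicities $\binom{n^+}{k-i}\binom{n^-}{i}$.*
- (c) *The irreducible $U'$-submodules of $\bigwedge^k\mathbb V$ are precisely the eigenspaces of $T$.*
- (d) *Up to scalars, the highest weight vectors are the $\Omega_\beta$ with $\beta$ top-aligned. Their weights are given by Theorem 5.2 and Corollary 6.2.*

We show in addition that *every* $\Omega_\beta$ is a weight vector for $U'_\circ$. For odd $n$ the table of highest weights printed in [W] needs three corrections, see Remark 6.3. The third theorem of [W], on the kernel of the web functor, is not treated here.

Both proofs rest on one operator on $M\otimes\mathbb V$: braid $\mathbb V$ to the left, apply $\mathbb K$, and braid it back. This operator is evidently $U'$-linear. Writing out that fact entry by entry gives Proposition 3.3, from which the structure of $U'$ can be read off.

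In [W], Theorem 1 depends on the star product formulas of Kolb and Yakimov [KY1, KY2], on the Levendorskii–Soibelman formula and on skew derivatives of root vectors. Theorem 2 uses Schur–Weyl duality, a basis theorem for webs, Specht modules and a long case-by-case induction for the weights. None of these is needed below. We assume only textbook facts about $U_q(\mathfrak{gl}_n)$, and no result on quantum symmetric pairs.

The operator itself is not new. It is the reflection equation matrix of Noumi, Dijkhuizen and Sugitani [NDS], see also [KS], built from the $L$-operators of [Ji, RTF]. Its $U'$-linearity is an instance of an axiom for universal $K$-matrices [Ko], and Molev [Mo] used such a matrix for highest weight theory in type AII. The commutativity proof is the Gelfand–Tsetlin argument with nested subalgebras. The division of the roots into three classes comes from [Wa1]. The vectors $\Omega_\beta$, and their construction from $2\times2$ matrices, come from [W].

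# Part 1. Highest weight theory

## 2. Preliminaries

We work over $\Bbbk=\mathbb C(q)$, and $\mathcal R\subset\Bbbk$ is the local ring at $q=1$. Put
$$Q=-q,\qquad \eta=Q-Q^{-1}=q^{-1}-q,\qquad [m]=\frac{Q^m-Q^{-m}}{\eta},\qquad [x,y]_q=xy-qyx .$$
Fix $n\ge2$. For $1\le a\le n$ and $1\le i<n$ put $\bar a=n+1-a$ and $\langle i,a\rangle=\delta_{i,a}-\delta_{i+1,a}$. Our indices $1,\dots,n$ number the vertices of the linear graphs in [W] from left to right. Our edge $i$ carries the label $n/2-i$ there.

### 2.1. Quantum groups

Let $U=U_q(\mathfrak{gl}_n)$ have the usual generators $E_i,F_i,D_a^{\pm1}$, with $K_i=D_iD_{i+1}^{-1}$ and
$$D_aE_iD_a^{-1}=q^{\langle i,a\rangle}E_i,\qquad D_aF_iD_a^{-1}=q^{-\langle i,a\rangle}F_i,$$
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta D_a=D_a\otimes D_a .$$
The natural module $\mathbb V$ has basis $v_1,\dots,v_n$. On it $E_i$ and $F_i$ act as the matrix units $\mathsf E_{i,i+1}$ and $\mathsf E_{i+1,i}$, and $D_av_b=q^{\delta_{ab}}v_b$.

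We use three standard facts [Ja, 4.21, 8.24, 5.11, 7.3]. Here $M,N$ are finite dimensional weight modules of type 1.

- **(U1)** $U=U^-\otimes U^0\otimes U^+$. The algebra $U^-$ is defined by the quantum Serre relations, and its weight spaces have the same dimensions as those of $U(\mathfrak n^-)$.
- **(U2)** An element of $U$ that acts as zero on every $M$ is zero.
- **(U3)** There is a $U$-linear map $c_{M,N}\colon M\otimes N\to N\otimes M$ with $x\otimes y\mapsto q^{-(\mu,\nu)}\sum_{\gamma\ge0}\Theta_\gamma(y\otimes x)$ for $x,y$ of weights $\mu,\nu$. The elements $\Theta_\gamma\in U^-_{-\gamma}\otimes U^+_\gamma$ do not depend on $M,N$, and $\Theta_0=1\otimes1$.

### 2.2. Root vectors

For $a<c$ define
$$F_{a,a+1}=F_a,\quad F_{a,c+1}=[F_c,F_{ac}]_q,\qquad E_{a,a+1}=E_a,\quad E_{a,c+1}=[E_{ac},E_c]_q .$$

**Lemma 2.1.** *For any total order on the $F_{ac}$, the ordered monomials form a basis of $U^-$.*

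*Proof.* Consider the $\mathcal R$-algebra generated by the $F_i$. Modulo $q-1$ it is a quotient of $U(\mathfrak n^-)$, with $\mathsf E_{ca}$ mapping to $F_{ac}$. By the classical PBW theorem and Nakayama's lemma, the ordered monomials span each of its weight spaces. By (U1) their number is the dimension. ∎

### 2.3. Quantum symmetric pairs

Put
$$B_i=F_i+q^{\langle i,\bar i\rangle}E_{n-i}K_i^{-1},\qquad \hat D_a=D_aD_{\bar a},\qquad \hat K_i=K_{n-i}K_i^{-1}=\hat D_{i+1}\hat D_i^{-1}.$$
Let $H$ be the algebra generated by the $\hat D_a^{\pm1}$, and let $U'$ be generated by $H$ and the $B_i$. We have $\hat K_{n-i}=\hat K_i^{-1}$ and
$$\hat D_aB_i\hat D_a^{-1}=q^{-\langle i,a\rangle-\langle i,\bar a\rangle}B_i,\qquad \Delta B_i=B_i\otimes K_i^{-1}+1\otimes F_i+\hat K_i\otimes(B_i-F_i). \tag{2.1}$$
On $\mathbb V$ the element $B_i$ acts as $\mathsf E_{i+1,i}+\mathsf E_{\bar i-1,\bar i}$. Hence $\mathbb K\colon v_a\mapsto v_{\bar a}$ is $U'$-linear. Since $\Delta U'\subset U'\otimes U$, so is $\mathbb K\otimes1$ on $\mathbb V\otimes M$. On $M\otimes\mathbb V$ we have
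$$B_i(x\otimes v_b)=q^{-\langle i,b\rangle}B_ix\otimes v_b+\delta_{i,b}\,x\otimes v_{b+1}+\delta_{\bar i,b}\,\hat K_ix\otimes v_{b-1}. \tag{2.2}$$

### 2.4. The Letzter map

By (U1), $U$ is the direct sum of the spaces $U^-DU^+_\gamma$, where $D$ runs through the Laurent monomials in the $D_a$. Let $\psi\colon U\to A:=U^-H$ be the projection onto the summands with $\gamma=0$ and $D\in H$. It is $H$-bilinear, and on $U'$ it is the *Letzter map* of [KY1, W].

Grade $U$ by $\deg F_i=1$, $\deg E_i=-1$ and $\deg D_a=0$. Filter $U'$ by $\deg B_i=1$ and $\deg H=0$. Since $\psi$ is a graded map,
$$\psi(B_{i_1}\cdots B_{i_d}h)=F_{i_1}\cdots F_{i_d}h+\text{terms of lower degree}\qquad(h\in H). \tag{2.3}$$

## 3. Cartan subalgebras

### 3.1. The commutation relation

Set $f_{aa}=e_{aa}=1$, and $f_{ab}=\eta F_{ab}$, $e_{ab}=\eta E_{ab}$ for $a<b$.

**Definition 3.1.** For $1\le a,c\le n$ let
$$X_{ac}=\sum_{a\le b\le c}f_{ab}\,D_b^{-1}\,e_{\bar c\bar b}\,D_c\ \in U .$$

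Thus $X_{ac}=0$ for $a>c$, $X_{aa}=1$ and $X_{a,a+1}=\eta B_a$. Only the summand $b=c$ survives $\psi$, so $\psi(X_{ac})=\eta F_{ac}$ for $a<c$. Every summand has the same $H$-weight as $F_{ac}$.

**Lemma 3.2.** *We have*
$$c_{\mathbb V,M}(v_b\otimes x)=\sum_{a\le b}f_{ab}D_b^{-1}x\otimes v_a,\qquad c_{M,\mathbb V}(x\otimes v_a)=\sum_{b\ge a}v_b\otimes e_{ab}D_a^{-1}x .$$

*Proof.* By (U3) these formulas hold for some $f_{ab}\in U^-$ and $e_{ab}\in U^+$ independent of $M$, with $f_{aa}=e_{aa}=1$. Let $a\le b<n$. The first map commutes with $F_b$, and we compare $v_a$-components at $v_b\otimes x$. The second commutes with $E_b$, and we compare $v_b$-components at $x\otimes v_a$. By (U2) this gives
$$f_{a,b+1}=q^{-\delta_{ab}}F_bf_{ab}-qf_{ab}F_b,\qquad e_{a,b+1}=q^{-\delta_{ab}}e_{ab}E_b-qE_be_{ab}.$$
These recursions are solved by $\eta F_{ab}$ and $\eta E_{ab}$. ∎

**Proposition 3.3** (Commutation relation). *For all $a,c,i$,*
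$$q^{\langle i,c\rangle}X_{ac}B_i-q^{-\langle i,a\rangle}B_iX_{ac}=\delta_{i,a-1}X_{a-1,c}-\delta_{i,c}X_{a,c+1}+\delta_{n-i,a}\hat K_iX_{a+1,c}-\delta_{n-i,c-1}X_{a,c-1}\hat K_i^{-1}. \tag{$*$}$$

*Proof.* The endomorphism $S=c_{\mathbb V,M}\circ(\mathbb K\otimes1)\circ c_{M,\mathbb V}$ of $M\otimes\mathbb V$ is a composite of $U'$-linear maps. By Lemma 3.2,
$$S(x\otimes v_{\bar c})=\sum_aX_{ac}\hat D_c^{-1}x\otimes v_a .$$
Evaluate $SB_i=B_iS$ at $x\otimes v_{\bar c}$ using (2.2), and take $v_a$-components. By (U2),
$$\begin{aligned}&q^{-\langle i,\bar c\rangle}X_{ac}\hat D_c^{-1}B_i+\delta_{n-i,c-1}X_{a,c-1}\hat D_{c-1}^{-1}+\delta_{i,c}X_{a,c+1}\hat D_{c+1}^{-1}\hat K_i\\&\qquad=\bigl(q^{-\langle i,a\rangle}B_iX_{ac}+\delta_{i,a-1}X_{a-1,c}+\delta_{n-i,a}\hat K_iX_{a+1,c}\bigr)\hat D_c^{-1}.\end{aligned}$$
Multiply on the right by $\hat D_c$ and use (2.1). ∎

### 3.2. Root vectors and Cartan elements of $U'$

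For $a<\bar a$ put $z_a=\eta^{-1}X_{a\bar a}$.

**Theorem 3.4.** *The following hold:*

- (a) *$X_{ac}$ lies in the algebra generated by $H$ and $B_a,\dots,B_{c-1}$, and it has degree at most $c-a$.*
- (b) *$\psi\colon U'\to A$ is bijective and induces an algebra isomorphism $\operatorname{gr}U'\cong A$. In particular $z_a=\psi^{-1}(F_{a\bar a})$.*
- (c) *The $z_a$ commute with $H$ and with each other.*

*Proof.* (a) For $i=c\ge a$, relation $(*)$ reads
$$X_{a,c+1}=q^{-\delta_{ac}}B_cX_{ac}-qX_{ac}B_c+\delta_{n-c,a}\hat K_cX_{a+1,c}-\delta_{n-c,c-1}X_{a,c-1}\hat K_c^{-1}. \tag{3.1}$$
The claim follows by induction on $c-a$.

(b) If $i\notin\{a-1,c\}$, the right side of $(*)$ has degree less than $c-a+1$, so the left side vanishes in $\operatorname{gr}U'$. For $c=a+1$ and $|i-a|>1$, this says that $B_a$ and $B_i$ commute there. For $c=a+2$, the leading term of $X_{ac}$ is $\eta[B_{a+1},B_a]_q$ by (3.1). The cases $i=a$ and $i=a+1$ are then the two Serre relations between $B_a$ and $B_{a+1}$.

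Hence $F_i\mapsto B_i$, $h\mapsto h$ defines a surjective algebra map $A\to\operatorname{gr}U'$. By (2.3), $\operatorname{gr}\psi$ is a left inverse of it. So both maps are bijective, and therefore so is $\psi$.

(c) The element $z_a$ commutes with $H$ because $F_{a\bar a}$ does. For $c=\bar a$ and $a<i<\bar a-1$, relation $(*)$ says $z_aB_i=B_iz_a$. By (a), these $B_i$ together with $H$ generate an algebra that contains $z_b$ for all $b>a$. ∎

**Definition 3.5.** The *Cartan subalgebra* $U'_\circ$ is generated by $H$ and the elements $\psi^{-1}(F_{a\bar a})=z_a$. A *weight module* is a $U'$-module spanned by eigenvectors of $U'_\circ$.

This is the Cartan subalgebra of [W]. By Theorem 3.4(c) it is commutative.

## 4. Verma modules

### 4.1. Triangular decomposition

Put $\ell(a)=\min(a,\bar a)$ and $\rho=\prod_{a=1}^n\hat D_a^{\ell(a)}\in H$. An element $x$ has *height* $\operatorname{ht}x=j$ if $\rho x\rho^{-1}=q^{2j}x$. For $a<c$, both $F_{ac}$ and $X_{ac}$ have height $\ell(c)-\ell(a)\le c-a$. This height is positive, zero or negative according as $a+c$ is smaller than, equal to or larger than $n+1$. In particular, $B_i$ has height $1$ for $i<n/2$.

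Fix any order on the pairs $a<c$, and define three sets:

- $\mathcal Y$ consists of the $\psi^{-1}(u)$, where $u$ is an ordered monomial in the $F_{ac}$ of negative height;
- $\mathcal Z$ consists of the monomials in the $z_a$ and the $\hat D_a^{\pm1}$;
- $\mathcal X$ consists of the ordered monomials in the $X_{ac}$ of positive height.

The span of $\mathcal Y$ is $U'_<$, and $\mathcal Y$ is its *PBW basis*. Its elements are $H$-weight vectors, because $\psi$ is $H$-bilinear.

**Proposition 4.1** (PBW theorem). *The products $yzx$ with $y\in\mathcal Y$, $z\in\mathcal Z$, $x\in\mathcal X$ and $\deg y+\deg z+\deg x\le d$ form a basis of the elements of degree at most $d$ in $U'$.*

*Proof.* Up to nonzero scalars, their leading terms in $\operatorname{gr}U'\cong A$ are the products of a basis from Lemma 2.1 with the monomials in $H$. ∎

In particular, $U'_\circ$ is the polynomial ring over $H$ in the $z_a$.

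Let $I$ be the left ideal generated by all elements of positive height. The span of $\mathcal X$ need not be a subalgebra, so the next statement needs an argument.

**Lemma 4.2.** *$I$ is spanned by the basis vectors $yzx$ with $x\ne1$. Hence $U'=U'_<U'_\circ\oplus I$.*

*Proof.* Let $P\subset I$ be the span of these vectors. Since $\operatorname{ht}y\le0$, an element of height $j$ involves only basis vectors $yzx$ with $\operatorname{ht}x\ge j$. So $P$ contains all elements of positive height. It remains to show that $ux\in P$ for $u\in U'$ and $1\neq x\in\mathcal X$.

Fix $d$ and assume $\deg u+\deg x\le d$. We use descending induction on $\operatorname{ht}x$, which is at most $d$. We may take $u$ to be a basis vector $yzx'$. If $x'=1$, then $ux\in P$. Otherwise $x'x$ is a combination of basis vectors $y''z''x''$ of degree at most $\deg x'+\deg x$ with $\operatorname{ht}x''>\operatorname{ht}x$. The induction hypothesis applies to each $(yzy''z'')x''$. ∎

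### 4.2. Highest weight vectors

**Lemma 4.3.** *Let $v$ be a vector in a $U'$-module with $U'_\circ v\subset\Bbbk v$. Then $Iv=0$ if and only if $B_iv=0$ for all $i<n/2$.*

*Proof.* These $B_i$ lie in $I$. Conversely, suppose they kill $v$. For $2\le a\le\ell(c)$ and $i=a-1$, relation $(*)$ reads
$$X_{a-1,c}=q^{\langle a-1,c\rangle}X_{ac}B_{a-1}-qB_{a-1}X_{ac}.$$
So $X_{ac}v\in\Bbbk v$ implies $X_{a-1,c}v=0$. For $a=\ell(c)$ the element $X_{ac}$ is $1$ or $\eta z_a$. By descending induction, $X_{ac}v=0$ for all $a<\ell(c)$. These are all the $X_{ac}$ of positive height, so $Iv=0$ by Lemma 4.2. ∎

A nonzero $v$ satisfying these conditions is a *highest weight vector*. The definition in [W] asks that $v$ be killed by $\psi^{-1}(u)$ for all nonconstant ordered monomials $u$ in the $F_{ac}$ of positive height. These elements lie in $I$ and include the $B_i$ with $i<n/2$, so the two definitions agree.

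### 4.3. Proof of Theorem 1

Let $\widehat U'_>$ be the algebra generated by $U'_\circ$ and the $B_i$ with $i<n/2$. It is graded by nonnegative heights, and its part of height zero is $U'_\circ$. So every character $\lambda\colon U'_\circ\to\Bbbk$ extends to a character of $\widehat U'_>$ that kills these $B_i$. The *Verma module* is
$$\mathbb M(\lambda)=U'\otimes_{\widehat U'_>}\Bbbk_\lambda .$$
We allow all characters, including those of [W], for which $\lambda(\hat D_a)\in q^{\mathbb Z}$.

By Lemma 4.3, $\mathbb M(\lambda)=U'/(I+U'\ker\lambda)$. Since $U'_\circ$ has height zero, $IU'_\circ\subset I$. Lemma 4.2 therefore gives
$$I+U'\ker\lambda=U'_<\ker\lambda\oplus I .$$
By Proposition 4.1, the vectors $y\otimes1$ with $y\in\mathcal Y$ form a basis of $\mathbb M(\lambda)$. This proves (a) and (b). Part (c) is the universal property of induction.

The element $\rho$ acts on $y\otimes1$ by $q^{2\operatorname{ht}y}\lambda(\rho)$, and $\operatorname{ht}y<0$ unless $y=1$. So the top eigenspace of $\rho$ is the line through the generator $1\otimes1$. Every proper submodule lies in the sum of the other eigenspaces, which proves (e). In both $\mathbb M(\lambda)$ and $\mathbb L(\lambda)$, we recover $\lambda$ as the action of $U'_\circ$ on the top eigenspace. This proves (d) and (f).

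Finally, let $V$ be a finite dimensional irreducible weight module. Choose an eigenvalue $\xi$ of $\rho$ such that $q^2\xi$ is not an eigenvalue, and an eigenvector $v$ of $U'_\circ$ with $\rho v=\xi v$. Then $B_iv=0$ for $i<n/2$, so (g) follows from (c) and (e). ∎

# Part 2. Exterior powers

## 5. Spectrum of the dot

### 5.1. Wedges and box diagrams

The $U$-module algebra $\bigwedge\mathbb V$ has the relations $v_a\wedge v_a=0$ and $v_b\wedge v_a=Q\,v_a\wedge v_b$ for $a<b$. The increasing wedges $v_J$, for $J\subset\{1,\dots,n\}$, form a basis.

The generator $F_i$ replaces $i$ by $i+1$ in $J$, and $E_i$ does the reverse. Each gives zero when the replacement is impossible. Induction on $b-a$ gives
$$F_{ab}v_J=Q^{\#\{c\in J:\ a<c<b\}}v_{(J\setminus a)\cup b},\qquad E_{ab}v_J=Q^{\#\{c\in J:\ a<c<b\}}v_{(J\setminus b)\cup a}, \tag{5.1}$$
with the same convention.

The *dot* is the $U'$-linear composite of three maps: the $U$-linear splitting map $\bigwedge^k\mathbb V\to\mathbb V\otimes\bigwedge^{k-1}\mathbb V$, then $\mathbb K\otimes1$, then the wedge product. In the normalisation of [W, §7] it is
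$$Tv_J=\sum_{b\in J}Q^{-\#\{c\in J:\ c>b\}}\;v_{\bar b}\wedge v_{J\setminus b}. \tag{5.2}$$

For $a\le\bar a$, call $\{a,\bar a\}$ the *box* $a$. Stack the boxes with the innermost one on top. A *box diagram* $\beta$ assigns one of $\emptyset,+,-,\pm$ to each box with $a<\bar a$. If $n$ is odd, it also assigns $\emptyset$ or $\bullet$ to the central box. We count $\bullet$ as a plus, and $\pm$ as a plus and a minus. Let $m_\beta$ be the number of pluses minus the number of minuses.

The vector $\Omega_\beta$ is built from the top. Start with $1$, or with the central basis vector if $\beta$ contains $\bullet$. Suppose the boxes above box $a$ contain $s$ pluses and $t$ minuses. According as $\beta(a)$ is $\emptyset$, $+$, $-$ or $\pm$, multiply on the right by
$$1,\qquad v_{\bar a}+q^{-2t}v_a,\qquad v_{\bar a}-q^{-2s}v_a,\qquad v_a\wedge v_{\bar a}.$$

### 5.2. Adding one box

Let $a<\bar a$. Let $w$ have degree $j$ and involve only the $v_b$ with $a<b<\bar a$. Put
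$$w_+=w\wedge v_{\bar a},\qquad w_-=v_a\wedge w,\qquad w_\pm=v_a\wedge w\wedge v_{\bar a}.$$

**Proposition 5.1.** *If $Tw=[m]w$, then $T$ and $z_a$ act as follows.*

| | $w$ | $w_+$ | $w_-$ | $w_\pm$ |
|---|---|---|---|---|
| $T$ | $[m]w$ | $Q^{-1}[m]w_++w_-$ | $w_++Q[m]w_-$ | $[m]w_\pm$ |
| $z_a$ | $Q^{j-1}\eta[m]w$ | $Q^j(w_--\eta[m]w_+)$ | $Q^jw_+$ | $0$ |

*Proof.* In (5.2), the summands with $a<b<\bar a$ gain a factor $Q^{-1}$ from the presence of $v_{\bar a}$ and a factor $Q$ from that of $v_a$. The summands $b=a,\bar a$ exchange $w_+$ and $w_-$ and vanish on $w_\pm$. This gives the first row.

By Definition 3.1,
$$z_a=F_{a\bar a}+D_a^{-1}E_{a\bar a}D_{\bar a}+\eta\,CD_{\bar a},\qquad C=\sum_{a<b<\bar a}F_{a\bar b}D_{\bar b}^{-1}E_{ab}.$$
By (5.1), the first two terms together send $w_-\mapsto Q^jw_+$ and $w_+\mapsto Q^jw_-$, and they kill $w$ and $w_\pm$. The operator $C$ kills $w_-$ and $w_\pm$. For a $j$-element set $J$ strictly between $a$ and $\bar a$,
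$$Cv_J=\sum_{b\in J}Q^{\#\{c\in J:\ c<b\}}\,v_{\bar b}\wedge v_{J\setminus b}=Q^{j-1}Tv_J,\qquad C(v_J\wedge v_{\bar a})=(Cv_J)\wedge v_{\bar a}.$$
Since $D_{\bar a}w_+=-Qw_+$, the second row follows. ∎

**Theorem 5.2.** *The $\Omega_\beta$ form a basis of $\bigwedge\mathbb V$, and $T\Omega_\beta=[m_\beta]\Omega_\beta$. Each $\Omega_\beta$ is an eigenvector of $U'_\circ$. If the boxes above box $a<\bar a$ contain $s$ pluses and $t$ minuses, the eigenvalues are as follows.*

| $\beta(a)$ | $\emptyset$ | $+$ | $-$ | $\pm$ |
|---|---|---|---|---|
| $\hat D_a$ | $1$ | $q$ | $q$ | $q^2$ |
| $z_a$ | $q^{2t-1}-q^{2s-1}$ | $q^{2t}$ | $-q^{2s}$ | $0$ |

*For the central box, $\hat D_a$ acts by $1$ or $q^2$ according as $\beta(a)$ is $\emptyset$ or $\bullet$.*

*Proof.* We add the boxes one at a time. The starting vectors have $T$-eigenvalues $[0]$ and $[1]$. Let $w$ be the vector built from the boxes above $a$, so that $j=s+t$ and $m=s-t$. The four vectors obtained from $w$ are
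$$w,\qquad w_++Q^mw_-,\qquad w_+-Q^{-m}w_-,\qquad Q^jw_\pm .$$
They form a basis of the span of $w,w_+,w_-,w_\pm$, so the basis property is inherited.

Both $x=Q^m$ and $x=-Q^{-m}$ satisfy $x-x^{-1}=\eta[m]$. By Proposition 5.1, $w_++xw_-$ is therefore an eigenvector of $T$ with eigenvalue $Q^{-1}[m]+x$, which is $[m+1]$ or $[m-1]$ respectively. It is also an eigenvector of $z_a$ with eigenvalue $Q^jx^{-1}$, which is $q^{2t}$ or $-q^{2s}$. The eigenvalues on $w$ and $w_\pm$ are listed in Proposition 5.1.

Adding further boxes does not change the eigenvalue of $z_a$, since by (5.1) this operator involves only the indices from $a$ to $\bar a$. The eigenvalues of $\hat D_a$ are clear. ∎

This proves Theorem 2(a). A diagram with $k-i$ pluses and $i$ minuses amounts to a choice of $k-i$ of the $n^+$ boxes and, independently, of $i$ of the $n^-$ noncentral boxes. The numbers $[m]$ are distinct, so Theorem 2(b) follows.

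## 6. Irreducible modules in exterior powers

### 6.1. Proof of Theorem 2(c) and (d)

Let $L_i\neq0$ be the $[k-2i]$-eigenspace of $T$, and let $\Lambda$ be the $\mathcal R$-span of the $v_J$ with $|J|=k$.

The elements $\eta^{-1}X_{ac}$ for $a<c$ and $(\hat D_a-1)/(q-1)$ preserve $\Lambda$. By Definition 3.1 and (5.1), they act on $\Lambda/(q-1)\Lambda=\bigwedge^k\mathbb C^n$ as the matrices $\mathsf E_{ca}+\mathsf E_{\bar c\bar a}$ with $a\le c$. These matrices span $\mathfrak{gl}(W^+)\oplus\mathfrak{gl}(W^-)$. The $\Omega_\beta$ in $L_i$ reduce to a basis of the irreducible module $\bigwedge^{k-i}W^+\otimes\bigwedge^iW^-$.

Let $0\ne N\subset L_i$ be a submodule. Then $N\cap\Lambda$ is a direct summand of $\Lambda$. Its reduction is a submodule of dimension $\dim N$ in that irreducible module, so $N=L_i$.

By Theorem 5.2, the weight of $\Omega_\beta$ determines $m_\beta$: evaluate the eigenvalues of the $z_a$ at $q=1$, add them, and add $1$ if $\bullet$ occurs. Different $L_i$ thus have no weight in common and are not isomorphic. This proves (c), and it shows that every highest weight vector lies in a single $L_i$.

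Call $\beta$ *top-aligned* if its pluses occupy the highest boxes and its minuses occupy the highest noncentral boxes. Each $L_i$ contains exactly one $\Omega_\beta$ with $\beta$ top-aligned. Each symbol in box $a$ contributes $q^{2a}$ to the eigenvalue of $\rho$, so this vector spans the top eigenspace of $\rho$ in $L_i$. It is therefore a highest weight vector. Any highest weight vector in $L_i$ generates $L_i$, so by Section 4.3 it spans that same eigenspace. This proves (d), with the weights given by Theorem 5.2. ∎

### 6.2. The weights in Wang's coordinates

It remains to express these weights in the generators of $U'_\circ$ used in [W]. Write $n=2r+2$ or $n=2r+1$, and renumber the boxes from the top by $p=0,\dots,r$. With $a=r+1-p$, put
$$z^{(p)}=z_a,\qquad d_p=\hat D_a,$$
where $z^{(0)}=0$ if $n$ is odd. For $p\ge1$ put also
$$b_p^+=B_a,\qquad b_p^-=B_{n-a},\qquad \kappa_p=d_{p-1}d_p^{-1},\qquad \{\kappa_p\}=\frac{\kappa_p-\kappa_p^{-1}}{q-q^{-1}} .$$
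For even $n$, the generators in [W] are
$$Z_0=z^{(0)},\qquad Z_p=q^{-2}\bigl[[b_p^-,Z_{p-1}]_q,b_p^+\bigr]_q .$$
For odd $n$, they are
$$W_{1/2}=[b_1^-,b_1^+]_q,\qquad W_{p-1/2}=\bigl[b_p^-,[W_{p-3/2},b_p^+]_q\bigr]_q+(q^2-1)\,b_p^+b_p^-\,d_0d_{p-1}^{-1}.$$

**Lemma 6.1.** *For $1\le p\le r$,*
$$Z_p=q^{-2p}\bigl(z^{(p)}-\kappa_p^{-1}z^{(p-1)}\bigr),\qquad W_{p-1/2}=z^{(p)}-\kappa_p^{-1}z^{(p-1)}-\{\kappa_p\}\,d_0d_{p-1}^{-1}.$$

*Proof.* The formula for $W_{1/2}$ is (3.1) with $(a,c)=(r,r+1)$. In all other cases box $p-1$ is noncentral. Start from $X_{a+1,n-a}=\eta z^{(p-1)}$ and apply $(*)$ with $i=n-a$ and $i=a$, in either order. This gives
$$\bigl[[b_p^-,z^{(p-1)}]_q,b_p^+\bigr]_q=\bigl[b_p^-,[z^{(p-1)},b_p^+]_q\bigr]_q=z^{(p)}-\kappa_p^{-1}z^{(p-1)} .$$
We have $d_{p-1}b_p^\pm=q^{\pm1}b_p^\pm d_{p-1}$. So both double commutators vanish on $d_{p-1}y$ whenever $y$ commutes with $b_p^\pm$. By $(*)$ and (2.1), this applies for $p\ge2$ to $\kappa_{p-1}^{-1}z^{(p-2)}$ and to $\kappa_{p-1}^{-1}d_0d_{p-2}^{-1}$. The formula for $Z_p$ follows by induction.

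The only remaining term of $W_{p-3/2}$ is $\eta^{-1}h$, where $h=d_0d_{p-1}^{-1}$. For this term,
$$\bigl[b_p^-,[\eta^{-1}h,b_p^+]_q\bigr]_q+(q^2-1)b_p^+b_p^-h=(b_p^-b_p^+-b_p^+b_p^-)h=-\{\kappa_p\}h .$$
The last step is $(*)$ with $c=a+1$ and $i=n-a$. ∎

**Corollary 6.2.** *Let $\beta$ be top-aligned. Read it from the top, omit the final empty boxes, and let $u\ge1$ and $l\ge0$. The eigenvalues on $\Omega_\beta$ of the $Z_p$, respectively the $W_{p+1/2}$, are as follows. All others are zero, and indices out of range are ignored.*

| $n$ | $\beta$ | eigenvalues |
|---|---|---|
| even | $\pm^l$ | all zero |
| even | $\pm^l\,+^u$ | $Z_l=1,\quad Z_{l+u}=-q^{-1}$ |
| even | $\pm^l\,-^u$ | $Z_l=-1,\quad Z_{l+u}=q^{-1}$ |
| odd | $\bullet\,\pm^l$ | $W_{l+1/2}=q^{2l-1}-q^{2l+1}-q-q^{-1}$ |
| odd | $\bullet\,\pm^l\,+^u$ | $W_{l+1/2}=q^{2l}-1,\quad W_{l+u+1/2}=-q^{2(l+u)+1}-q$ |
| odd | $\bullet\,\pm^l\,-^u$ | $W_{l+1/2}=-q^{2l+2}-1,\quad W_{l+u+1/2}=q^{2(l+u)-1}-q$ |
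| odd | $\emptyset\,-^k$ | $W_{k+1/2}=q^{2k-1}-q^{-1}$ |

*Proof.* Substitute Theorem 5.2 into Lemma 6.1. If boxes $p-1$ and $p$ have the same entry, or the entries $\bullet$ and $\pm$, then $\kappa_p$ acts by $1$ and $z^{(p)},z^{(p-1)}$ have the same eigenvalue. The result is then zero. Substitution at the at most two remaining places gives the table. ∎

**Remark 6.3.** For even $n$ this is the table of [W, §9]. For odd $n$ it differs from the table printed there in three places:

1. The second eigenvalue sits at the index $l+u=k-l-1$, not $k-l$.
2. The exponent $2l-2$ should be $2l+2$.
3. The diagram $\bullet\,\pm^l$ has a nonzero eigenvalue. For example, $W_{1/2}v_2=-qB_1B_2v_2=-2q\,v_2$ when $n=3$.

The first correction, and the case $l=0$ of the other two, agree with intermediate statements in [W, §9].
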